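# Multicut with Connectivity Thresholds Is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Near-Multicut we are given an undirected graph $G$, a terminal set $T$, an integer $k$, and requests $(s,t,f)$ with $s,t\in T$. The task is to delete at most $k$ non-terminals so that, for each request, at most $f$ further non-terminals suffice to separate $s$ from $t$. The problem contains both Multicut and Multiway Near-Separator, and Jansen and Roy (IPEC 2023) asked for its parameterized complexity. We prove that it is fixed-parameter tractable in $k+c$, where $c$ is the largest threshold, and W[2]-hard in $k$ alone. The algorithm is deterministic and allows any number of requests. It also finds a solution of minimum weight and counts all solutions, which appears to be new even for Multicut. The proof rests on an exchange lemma for long chains of small separators, from which we derive that the solutions correspond to cliques in graphs of bounded twin-width. If the thresholds instead bound the number of internally vertex-disjoint paths, the problem is W[1]-hard already for $c=3$.

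## 1 Introduction

Multicut asks for at most $k$ vertices whose removal disconnects each pair in a given list of terminal pairs. Its fixed-parameter tractability was a long-standing question, settled by Marx and Razgon [20] and by Bousquet, Daligault, and Thomassé [7]. The weighted version followed a decade later, by flow-augmentation [15].

A natural relaxation only lowers the connectivity of each pair to a prescribed level. Such *multi-route cuts* have been studied through approximation algorithms [1, 10]. Jansen and Roy [14] gave a $2^{O(k\log k)}n^{O(1)}$ algorithm for Multiway Near-Separator, in which *every* pair of terminals must become separable by *one* non-terminal. They asked what happens for a larger common threshold, and whether the following problem, in which each pair has its own threshold, is fixed-parameter tractable in $k$.

> **Near-Multicut**
>
> **Input:** An undirected graph $G$, terminals $T\subseteq V(G)$, integers $k\ge1$ and $c\ge 0$, and a list of *requests* $(s,t,f)$ with distinct $s,t\in T$ and $f\in\{0,\dots,c\}$.
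>
> **Parameter:** $k+c$.
>
> **Question:** Is there a set $S\subseteq V(G)\setminus T$ with $|S|\le k$ such that, for each request $(s,t,f)$, some set of at most $f$ non-terminals separates $s$ from $t$ in $G-S$?

Such a set $S$ is a *solution*. Pairs without a request have threshold $\infty$, which does not count towards $c$. Thus $c=0$ is Multicut.

### Our results

**Theorem 1.1.** *Near-Multicut can be solved deterministically in time $\psi(k,c)\cdot n^{O(1)}$ for a computable function $\psi$. In the same time one can count the solutions of each size and, given nonnegative vertex weights, find a solution of minimum weight.*

The exponent of $n$ is an absolute constant. Subdividing every edge and declaring the original vertices terminals gives the same result for deleting $k$ edges so that each requested pair has at most $f$ edge-disjoint paths.

The algorithm of [14] first bounds the number of terminals and then branches on important separators. With arbitrary requests we have no such bound. Moreover, each request may use its own $f$ additional vertices, so there is no single small separator to search for. We instead analyze the set of all solutions, in two steps.

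Put $h=k+c$. A *separation* is a partition $(L,Z,M)$ of $V(G)$, with empty parts allowed, that has no edge between $L$ and $M$. A set $Y$ is *unbreakable* if every separation with $|Z|\le h$ satisfies $|Y\cap L|\le 2h$ or $|Y\cap M|\le 2h$. A vertex is *relevant* if it belongs to an inclusion-minimal solution. The first step shows that the relevant vertices are arranged in a tree-like way.

**Theorem 1.2.** *There is a computable function $g_0$ such that every unbreakable set contains fewer than $g_0(k,c)$ relevant vertices.*

This does not yet give a dynamic program, because requests can join arbitrary parts of the tree. The second step handles them.

**Theorem 1.3.** *There is an algorithm, fixed-parameter tractable in $k+c+g$, that takes an instance, a set $R\subseteq V(G)\setminus T$, and an integer $g\ge1$. It either outputs an unbreakable subset of $R$ of size $g$, or counts the solutions of each size contained in $R$ and finds one of minimum weight if there is one.*

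To prove Theorem 1.3, we split the solutions into few families. In each family, whether a request is satisfied depends on only two of the deleted vertices. The solutions in a family are then the cliques of a compatibility graph, and we show that this graph has bounded twin-width.

Both theorems rely on an *exchange lemma*. Suppose that a terminal $s$ and some deleted vertices lie in the same place on a long chain of small separators. Then there is a direction along the chain in which moving the deletions away from $s$ does not make $s$ easier to separate.

The two restrictions in Theorem 1.1 are necessary: the thresholds are part of the parameter, and the separators consist of non-terminals, as in the question of [14].

**Theorem 1.4 (★).**

1. *Near-Multicut is W[2]-hard parameterized by $k$, even if all pairs of terminals have the same threshold.*
2. *If a request $(s,t,f)$ instead demands at most $f$ internally vertex-disjoint $s$-$t$ paths in $G-S$, the problem is W[1]-hard parameterized by $k$, even if every request has threshold $3$.*

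### Related work

For $c=0$, much faster algorithms than ours are known, such as the $k^{O(k)}n^{O(1)}$ algorithm of Chu et al. [9]. Counting small minimum $(S,T)$-cuts is fixed-parameter tractable [2]. Requests consisting of three terminals lead to W[1]-hardness even without thresholds [8]. Treewidth reduction [19] needs a bounded number of terminals. The reduction to unbreakable graphs [17] does not apply directly, since the requests need not respect the separations of $G$.

Theorem 1.2 is closest to the irrelevant-vertex theorem for Multicut of Lokshtanov et al. [16], and we use important separators in a similar way. Unbreakable sets come from [12], and Lemma 6.2 is in the spirit of the anti-isolation lemma (see [22]). The idea of solving a cut problem through a constraint problem of bounded grid rank is due to Hatzel et al. [13], who combined it with flow-augmentation and shadow removal for three directed terminal pairs. Our encoding and our bound on the grid rank use neither technique.

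### Organization

Section 2 collects the tools. Section 3 derives Theorem 1.1 from Theorems 1.2 and 1.3. Section 4 proves the exchange lemma, Section 5 proves Theorem 1.3, and Section 6 proves Theorem 1.2. Statements marked (★) are proved in the appendix.

## 2 Preliminaries

Write $G=(V,E)$, $n=|V|$, and $[m]=\{1,\dots,m\}$. A quantity is *bounded* if it is at most a computable function of $k$, $c$, and the parameter $w$ or $g$ where one is present. *FPT time* means a bounded factor times a polynomial.

**Colorings.** A *deletion set* is a subset of $V\setminus T$. For a deletion set $S$ and distinct terminals $s,t$, let $\kappa(s,t;S)$ be the least number of non-terminals separating $s$ from $t$ in $G-S$. If this number exceeds $c$ or does not exist, set $\kappa(s,t;S)=c+1$. Enlarging $S$ cannot increase $\kappa$. Hence $v$ is relevant exactly if there is a solution $S$ such that $S\setminus\{v\}$ is not a solution.

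A *coloring* makes each vertex red, blue, or black, so that no terminal is black and no edge joins red to blue. Up to truncation at $c+1$, the value $\kappa(s,t;S)$ is the least number of black vertices outside $S$ in a coloring with $s$ red and $t$ blue.

**Regions and types.** A *region* is a set $A\subseteq V\cup E$. Its *boundary* $\partial A$ consists of the vertices $v$ with an incident edge $e$ such that exactly one of $v,e$ lies in $A$. Its *order* is $|\partial A|$. We use three immediate facts.

- The boundaries of $A\cup B$, $A\cap B$, and $A\setminus B$ lie in $\partial A\cup\partial B$.
- An edge with exactly one end in $A$ has an end in $\partial A$.
- For a separation $(L,Z,M)$, let $\langle L,Z\rangle$ consist of $L\cup Z$ and all edges with an end in $L$. Its boundary lies in $Z$.

The *type* of a deletion set $S\subseteq A$ in $A$ is a table indexed by the assignments of colors to $\partial A$. Each entry is the least number of black vertices in $A\setminus S$ over all colorings of $G$ extending the assignment, truncated at $c+1$. We fix an enumeration of each boundary, so regions of order at most $w$ have a bounded number of possible types.

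**Lemma 2.1 (★).**

1. *If $S,S'\subseteq A$ have the same type in $A$, the deletion set $F$ is disjoint from $A$, and $s,t\notin A$, then $\kappa(s,t;F\cup S)=\kappa(s,t;F\cup S')$.*
2. *Types in regions of bounded order can be computed in FPT time. For disjoint such regions $A_1,A_2$, the type of $S_1\cup S_2$ in $A_1\cup A_2$ can be computed in FPT time from the types of $S_1$ in $A_1$ and of $S_2$ in $A_2$.*

**Hierarchies.** A *hierarchy for* $R\subseteq V$ is a complete binary tree whose nodes carry regions, possibly empty. The root carries $V\cup E$, the two children of a node partition its region, and each leaf contains at most one vertex of $R$. We identify nodes with their regions. The *width* is the largest order of a node.

**Lemma 2.2 (★).** *Given $R\subseteq V$ and $g\ge1$, one can find in FPT time either an unbreakable subset of $R$ of size $g$, or a hierarchy for $R$ of width at most $8g$ and depth $O(\log n)$.*

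**Small sides.** Fix an unbreakable set $Y$. A connected vertex set $C$ is *small* if $|N(C)|\le h$ and $|C\cap Y|\le 2h$. Let $\operatorname{near}(v)$ be the union of the sets $C\cup N(C)$ over all small $C\ni v$. Put $\rho=3h\cdot 64^h$.

**Lemma 2.3 (★).** *For each vertex $v$, one can find in FPT time a set of at most $\rho$ vertices meeting every path from $\operatorname{near}(v)$ to $Y$. In particular, this set contains $\operatorname{near}(v)\cap Y$.*

**Observation 2.4.** *If $|S|\le k$, then $\kappa(s,t;S)=\kappa\big(s,t;S\cap(\operatorname{near}(s)\cup\operatorname{near}(t))\big)$.*

*Proof.* Suppose a set $Z$ of at most $c$ non-terminals separates $s$ from $t$ in $G-S$. As $Y$ is unbreakable, the component $C$ of $s$ or of $t$ in $G-(S\cup Z)$ is small. Then $N(C)$ separates $s$ from $t$ and lies in $Z\cup(S\cap(\operatorname{near}(s)\cup\operatorname{near}(t)))$. The other inequality is monotonicity. ∎

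**Twin-width.** A *contraction sequence* of a graph is a sequence of vertex partitions leading from singletons to a single part, in which each step merges two parts. Two parts are *mixed* if there is both an edge and a non-edge between them. The *width* of the sequence is the largest number of parts with which a part is ever mixed.

A *rank-$D$ division* of a matrix splits its rows into $D$ intervals and its columns into $D$ intervals so that each of the $D^2$ cells has at least $D$ distinct rows or at least $D$ distinct columns.

**Theorem 2.5** (Bonnet et al. [6]; see also [4]). *Given an ordered graph whose adjacency matrix has no rank-$D$ division, one can compute a contraction sequence whose width is at most a computable function of $D$, in time fixed-parameter tractable in $D$.*

**Lemma 2.6 (★).** *Given a vertex-weighted graph partitioned into $\ell\le k$ independent sets, and a contraction sequence of bounded width, one can count its $\ell$-cliques and find one of minimum weight in FPT time.*

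## 3 FPT algorithm for Near-Multicut

Theorem 1.2 does not say how to find the relevant vertices. We find them by inserting the requests one at a time.

*Proof of Theorem 1.1.* Let $R_i$ be the set of relevant vertices for the first $i$ requests, with $k$ and $c$ unchanged. Then $R_0=\emptyset$. Suppose $R_{i-1}$ is known and the $i$-th request is $(s,t,f)$. Put $g=g_0(k,c)+2\rho$.

We maintain a set $R\supseteq R_i$, initially $V\setminus T$. Apply Theorem 1.3, for the first $i$ requests, to $R$ and to every set $R\setminus\{v\}$.

Suppose some call returns an unbreakable set $Y\subseteq R$ of size $g$. By Theorem 1.2 and Lemma 2.3 we can find a vertex $u\in Y$ outside $R_{i-1}\cup\operatorname{near}(s)\cup\operatorname{near}(t)$. Removing $u$ from a solution keeps the first $i-1$ requests satisfied because $u\notin R_{i-1}$. It keeps the last request satisfied by Observation 2.4. So $u\notin R_i$, and we remove $u$ from $R$ and start again.

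After at most $n$ restarts, all calls return counts. Let $\#(X,j)$ be the number of solutions of size at most $j$ inside $X$. A vertex $v\in R$ belongs to $R_i$ exactly if
$$\#(R,k)-\#(R\setminus\{v\},k)>\#(R\setminus\{v\},k-1).$$
Indeed, the left side counts the solutions in $R$ that contain $v$, and the right side counts those among them that remain solutions without $v$. This determines $R_i$.

After the last request, $R$ contains all minimal solutions, and hence a solution of minimum weight if any solution exists. A deletion set of size at most $k$ is a solution exactly if its intersection with $R$ is one. So if $N_j$ solutions of size $j$ lie in $R$, the total number of solutions of size $\ell\le k$ is $\sum_j N_j\binom{|V\setminus(T\cup R)|}{\ell-j}$. ∎

## 4 Exchanging deletions along a chain

A *chain* of length $m$ and width $w$ is a sequence of regions $A_0\supseteq A_1\supseteq\dots\supseteq A_m$ of order at most $w$. Its *layers* are the regions $A_{i-1}\setminus A_i$, which we picture from left to right. A *segment* is a union $A_i\setminus A_j$ of one or more consecutive layers. It has order at most $2w$.

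**Lemma 4.1 (Exchange lemma).** *For all $w,c,r$ there is a computable $m$ such that every chain of width $w$ and length at least $m$ has a segment $I$, and disjoint segments $C_1,\dots,C_r\subseteq I$ in left-to-right order, with the following property.*

*For each $i$, one can give every deletion set $S\subseteq C_i$ a* label *from a common set of size at most $(c+2)^w$, and every pair $(S,s)$ with $s\in T\cap C_i$ a* direction, *left or right. Whenever $C_j$ lies in this direction from $C_i$ and the deletion set $S'\subseteq C_j$ has the same label as $S$, we have*
$$\kappa(s,t;F\cup S)\le\kappa(s,t;F\cup S')$$
*for every terminal $t\notin I$ and every deletion set $F$ disjoint from $I$.*

*Proof.* We find a part of the chain that looks the same everywhere, and then transform a coloring for $S'$ into a coloring for $S$.

**Making the chain layered.** By the sunflower lemma (see [11]), we may pass to a long subchain in which any two boundaries intersect in the same set $P$. As $|P|\le w$, we may pass further to a long run of layers containing no vertex of $P$.

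An edge of $G-P$ with exactly one end in $A_i$ has an end in $\partial A_i\setminus P$. This happens for at most two indices $i$, and these are consecutive. After keeping every second region, it happens for at most one. Counting the complement of the first region and the last region as two outer layers, we obtain:

**(L)** Every edge of $G-P$ joins vertices in the same layer or in consecutive layers.

For a segment $J$ of at least two layers, let $G[J]$ be the subgraph induced by its vertices. A *strand* of $J$ is a component of $G[J]$ meeting the first and last layers of $J$. Each strand has an edge between the first two layers, so there are at most $w$ strands. By (L), each strand of $J$ contains a strand of every subsegment of at least two layers.

**Making the chain uniform.** Let $\alpha(J)$ be the number of strands. Let $\beta(J)$ count the pairs $(Q,z)$ in which $z\in P$ has a neighbor in the strand $Q$. Let $\gamma(J)$ count the pairs of vertices of $P$ with neighbors in a common component of $G[J]$.

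On passing to a subsegment, $\alpha$ cannot decrease and $\gamma$ cannot increase. If $\alpha$ is unchanged, then containment is a bijection between the strands, and $\beta$ cannot increase. So the pair $(-\alpha,\beta+\gamma)$ is lexicographically non-increasing. It takes a bounded number of values.

Split a long segment into $r(2c+3)+2$ equally long *windows*. If the pair is smaller on some window, repeat inside that window. For large $m$, this ends with a segment $I$ whose windows $W$ have at least two layers and satisfy:

**(W1)** Each strand $Q$ of $I$ contains exactly one strand $Q^W$ of $W$, and $W$ has no other strands.

**(W2)** A vertex of $P$ with a neighbor in $Q$ has a neighbor in $Q^W$.

**(W3)** Two vertices of $P$ with neighbors in a common component of $G[I]$ have neighbors in a common component of $G[W]$.

Leave out the first and last window, and group the others into *blocks* $D_1,\dots,D_r$ of $2c+3$ consecutive windows. Let $C_i$ be the middle window of $D_i$.

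**Labels and directions.** For a strand $Q$ of $I$, a *$Q$-barrier in $D_i$* is a set of non-terminals in $Q\cap D_i$ meeting every path in $Q$ from the left of $D_i$ to the right of $D_i$. For $S\subseteq C_i$, let $p_Q(S)$ be the minimum of $|B\setminus S|$ over these barriers $B$, truncated at $c+1$. The label of $S$ is the tuple $(p_Q(S))_Q$. Whenever $p_Q(S)\le c$, fix a barrier $B_Q$ attaining it.

A terminal $s\in C_i$ lies in at most one strand $Q$. If $B_Q$ is defined, then $s\notin B_Q$, and $s$ cannot reach both sides of $D_i$ in $Q-B_Q$. The direction of $(S,s)$ is a side that it cannot reach. If there is no such strand or barrier, the direction is arbitrary.

**The exchange.** The properties above are symmetric, so assume the direction is left and $j<i$. We may assume $\kappa(s,t;F\cup S')\le c$. Take a coloring attaining this value.

At most $c$ black vertices lie in $I\setminus C_j$. Hence $D_j$ has windows $W$ to the left of $C_j$ and $W'$ to the right of $C_j$ that contain no black vertex. Each $Q^W$ and each $Q^{W'}$ is therefore monochromatic. Let $\Omega$ be the union of all these sets, and let $M$ be the union of the components of $G[I]-\Omega$ that meet $C_j$.

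By (L) and (W1), a path in $G[I]$ from $C_j$ to the first layer of $W$, or to the last layer of $W'$, meets $\Omega$. Thus
$$S'\subseteq M\subseteq D_j\qquad\text{and}\qquad N(M)\subseteq\Omega\cup P.$$
We recolor inside each component $Q$ of $G[I]$ that meets $M$. Distinct components are non-adjacent, so they can be treated separately.

*Case 1: $Q$ is not a strand.* Then $Q$ avoids $\Omega$, so $Q\subseteq M$ and $N(Q)\subseteq P$. By (W3) and the choice of $W$, the set $N(Q)$ does not contain both a red and a blue vertex. Make $Q$ entirely red or entirely blue, consistently with $N(Q)$.

*Case 2: $Q^W$ and $Q^{W'}$ have the same color.* Give $Q\cap M$ this color. By (W2), each of its neighbors has this color or is black.

*Case 3: $Q^W$ and $Q^{W'}$ have different colors.* By (W2), all neighbors of $Q$ in $P$ are black.

A path in $Q$ across $D_j$ contains a subpath from $Q^W$ to $Q^{W'}$ whose interior avoids $\Omega$. This interior meets $C_j$, so it lies in $M$. It contains a black vertex because the ends have different colors. Hence the black vertices of $Q\cap M$ form a $Q$-barrier in $D_j$, and
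$$p_Q(S)=p_Q(S')\le\#\{\text{black vertices in }(Q\cap M)\setminus S'\}\le c.\tag{1}$$

In particular, the barrier $B_Q\subseteq D_i$ for $S$ is defined. Let $U$ be the union of the components of $Q-Q^W-B_Q$ that meet $C_j$. Then $Q\cap M\subseteq U$. The set $U$ avoids the first layer of $I$ because of $Q^W$, and the last layer because of $B_Q$. So $N(U)\subseteq Q^W\cup B_Q\cup P$. Also $s\notin U$, by the choice of direction. Give $U$ the color of $Q^W$ and make $B_Q$ black.

The result is a coloring in which $s$ and $t$ keep their colors. No vertex of $M\supseteq S'$ is black any more. The new black vertices lie in the barriers $B_Q$. By (1), those outside $S$ are no more numerous than the former black vertices of $M\setminus S'$. This proves the inequality. ∎

## 5 Encoding solutions as cliques

In this section we prove Theorem 1.3. By Lemma 2.2 we may assume that we have a hierarchy for $R$ of bounded width and depth $d=O(\log n)$. The left-to-right order of its leaves orders $R$. For vertices $x,y$, let $A(x,e)$ be the node of depth $e$ containing $x$, and let $\delta(x,y)$ be the largest depth of a node containing both.

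The empty set is tested directly, so fix a solution size $\ell\in[k]$.

### 5.1 Algorithm

The *signature* of $S=\{x_1<\dots<x_\ell\}\subseteq R$ records, for all $a\ne b$,

- the number $\delta_{ab}=\delta(x_a,x_b)$, and
- the type $\tau_{ab}$ of $S\cap A(x_a,\delta_{ab}+1)$ in $A(x_a,\delta_{ab}+1)$.

For $a<b$ we have $\delta_{ab}=\min_{a\le i<b}\delta_{i,i+1}$. So we can list all candidate signatures in a bounded multiple of $(d+1)^k$ steps. This is FPT time, because $(\log n)^k\le k^{O(k)}n$.

Fix a candidate, and let $\mathcal S$ be the family of $\ell$-subsets of $R$ with this signature, whether or not they are solutions. Put $\Delta_a=\{\delta_{ab}:b\ne a\}$.

**Lemma 5.1.** *In FPT time one can compute sets $X_1,\dots,X_\ell\subseteq R$ such that $\{x_1<\dots<x_\ell\}\in\mathcal S$ if and only if $x_a\in X_a$ for all $a$ and $\delta(x_a,x_b)=\delta_{ab}$ for all $a\ne b$.*

*Proof.* For $a\in[\ell]$ and $x\in R$, we predict a type in $A(x,e)$ for $e=d,d-1,\dots,0$. At the leaf, take the type of $\{x\}$. To pass from depth $e+1$ to depth $e$, use Lemma 2.1(2) to combine the current type with a type in the sibling. For the sibling use the type of $\emptyset$ if $e\notin\Delta_a$. Otherwise use $\tau_{ba}$ for the least $b$ with $\delta_{ab}=e$. Put $x$ in $X_a$ if, for every $b\ne a$, the prediction at depth $\delta_{ab}+1$ is $\tau_{ab}$.

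For a member of $\mathcal S$ all predictions are the true types, so $x_a\in X_a$. Conversely, assume the stated conditions. We show by downward induction on depth that the predictions for all pairs $(a,x_a)$ are true. This holds at the leaves. The sibling of $A(x_a,e+1)$ either contains no chosen vertex, or equals $A(x_b,e+1)$ with $\delta_{ab}=e$. In the latter case its true type is its predicted type, which is $\tau_{ba}$ because $x_b\in X_b$. So the prediction at depth $e$ is true. It follows that the set has the required signature. ∎

The lemma has two consequences. First, we can find a member of $\mathcal S$ with one or two prescribed elements, if there is one, by a bottom-up pass over the hierarchy. For each node and each interval of indices, record whether the corresponding elements can be placed in that node, trying all ways to split the interval between the children.

Second, $\mathcal S$ has a *swap property*. If the $a$-th elements of $S,S'\in\mathcal S$ lie in the same node $A$, then
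$$(S\setminus A)\cup(S'\cap A)\in\mathcal S.$$
Indeed, $S$ and $S'$ have the same indices in $A$, and the swap preserves the order and all values $\delta(x_a,x_b)$.

Say that a terminal $s$ *hangs from* $(a,x)$ if $\delta(s,x)\notin\Delta_a$.

**Lemma 5.2.**

1. *For every $\{x_1<\dots<x_\ell\}\in\mathcal S$, each terminal hangs from some $(a,x_a)$.*
2. *If $s$ hangs from $(a,x)$ and $t$ hangs from $(b,y)$, where possibly $a=b$, then $\kappa(s,t;S)$ is the same for all $S\in\mathcal S$ with $x_a=x$ and $x_b=y$.*

*Proof.* (1) Choose $a$ to maximize $\delta(s,x_a)$. If this value were some $\delta_{ab}$, then $s$ and $x_b$ would both lie in the sibling of $A(x_a,\delta_{ab}+1)$, contradicting maximality.

(2) Consider the nodes that branch off the union of the paths from the root to the leaves of $x$ and $y$. They are disjoint and cover $S\setminus\{x,y\}$. The signature determines which of them meet $S$, and the type of $S$ in each. A node among them that contains some $x_i$ cannot contain $s$, since then $\delta(s,x)=\delta(x_i,x)\in\Delta_a$. Likewise it cannot contain $t$. Apply Lemma 2.1(1) to these nodes one at a time. ∎

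Define a graph $\Gamma$ as follows.

- The pair $(a,x)$ is a vertex if some $S\in\mathcal S$ with $x_a=x$ satisfies all requests with both ends hanging from $(a,x)$.
- Vertices $(a,x)$ and $(b,y)$ with $a\ne b$ are adjacent if some $S\in\mathcal S$ with $x_a=x$ and $x_b=y$ satisfies all requests with one end hanging from $(a,x)$ and the other from $(b,y)$.

By Lemma 5.2(2), testing one set $S$ suffices in each case, so $\Gamma$ can be built in FPT time. By Lemmas 5.1 and 5.2, its $\ell$-cliques correspond bijectively to the solutions in $\mathcal S$. Order its vertices lexicographically, and give $(a,x)$ the weight of $x$.

**Lemma 5.3.** *For some bounded $D$, the adjacency matrix of $\Gamma$ has no rank-$D$ division.*

Given this lemma, Theorem 2.5 and Lemma 2.6 count the solutions in $\mathcal S$ and find one of minimum weight. Each solution has exactly one signature, so Theorem 1.3 follows.

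### 5.2 Analysis

*Proof of Lemma 5.3.* Suppose there is a rank-$D$ division, where $D$ is sufficiently large. We find a grid of violated requests and use the exchange lemma to move one violation onto an edge of $\Gamma$.

**Separating rows from columns.** Keep at least $D/\ell-1$ row intervals that lie within a single index $a$, and as many column intervals within a single index $b$. Every cell contains an edge, so $a\ne b$. By symmetry assume $a<b$. We write $x$ for the row $(a,x)$ and $y$ for the column $(b,y)$.

Take an edge $xy$ between the first row interval and the last column interval, and an edge $x'y'$ between the last row interval and the first column interval. For $e=\delta_{ab}$, the left-to-right order gives
$$A(x,e)\le A(x',e)=A(y',e)\le A(y,e)=A(x,e).$$
So these are all the same node. After discarding the first and last intervals, all rows lie in its left child and all columns lie in its right child.

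**Finding two chains.** Descend from the left child, always entering a child that fully contains the most row intervals. In one step their number drops from $q$ to at least $(q-1)/2$. Record the initial node, and record a further node whenever the number has dropped by at least three since the last record. At most two intervals can meet a node without lying in it. So the recorded nodes form a chain in which every layer contains a whole row interval, and its length grows with $D$.

As $|\Delta_a|<k$, there is a long run $A_0\supseteq\dots\supseteq A_m$ of this chain such that no element of $\Delta_a$ lies in $[\operatorname{depth}(A_0),\operatorname{depth}(A_m))$. For each row $x\in A_0\setminus A_m$, this gives:

**(a)** If $S\in\mathcal S$ has $x_a=x$, then $S\cap A_0$ lies in the layer of $x$.

**(b)** Every terminal in $A_0$ outside the layer of $x$ hangs from $(a,x)$.

For each such row, choose a member of $\mathcal S$ with $x_a=x$, and let $S_x$ be its intersection with $A_0$. In the same way, obtain a chain $A'_0\supseteq\dots\supseteq A'_m$ and sets $S_y$ for the columns.

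Take a member of $\mathcal S$ witnessing an edge between a row in $A_0$ and a column in $A'_0$, and let $F$ be its part outside $A_0\cup A'_0$. By the swap property,
$$S(x,y):=F\cup S_x\cup S_y\in\mathcal S$$
for all rows $x$ and columns $y$ in the layers of the two chains.

Apply Lemma 4.1 to both chains, with $r$ large. We obtain segments $C_1,\dots,C_r$ and $C'_1,\dots,C'_r$. The *class* of a row $x\in C_i$ consists of the label of $S_x$ and its type in $C_i$. Define the classes of columns likewise. The number $q$ of possible classes is bounded independently of $r$ and $D$.

**A request for each pair of segments.** Fix $i,j\in[r]$. There are rows $x,x'\in C_i$ of the same class and columns $y,y'\in C'_j$ of the same class such that $xy'$ and $x'y$ are edges but $xy$ is not. Otherwise, in the submatrix between $C_i$ and $C'_j$, each row would be determined by its class and the set of classes in which it has a neighbor. There would be at most $q2^q$ distinct rows, and likewise for columns. This is impossible for large $D$, since the submatrix contains a cell of the division.

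As $xy$ is not an edge, $S(x,y)$ violates a request $(s,t,f)$ with $s$ hanging from $(a,x)$ and $t$ hanging from $(b,y)$. Since $\delta(t,y)\ne\delta_{ab}$, we have $t\notin A_0$. Similarly $s\notin A'_0$.

We claim that $s\in C_i$. If not, then $s$ also hangs from $(a,x')$. This follows from (b) when $s\in A_0$, and from $\delta(s,x)=\delta(s,x')$ otherwise. By Lemma 2.1(1) applied to $C_i$, the set $S(x',y)$ violates the request too. By Lemma 5.2(2), this contradicts the edge $x'y$. Symmetrically, $t\in C'_j$.

**Moving the violation.** Mark $(i,j)$ with the labels of $S_x$ and $S_y$ and the directions of $(S_x,s)$ and $(S_y,t)$. The number of marks is bounded independently of $r$. For large $r$, the pigeonhole principle gives $i_1<i_2$ and $j_1<j_2$ such that all four pairs have the same mark.

Choose opposite corners $(i,j)$ and $(i^*,j^*)$ of this rectangle so that $C_{i^*}$ and $C'_{j^*}$ lie in the marked directions from $C_i$ and $C'_j$. Let $x,y$, and $(s,t,f)$ be the objects chosen for $(i,j)$. The choice made for $(i^*,j^*)$ supplies an edge $x^*y^*$ between $C_{i^*}$ and $C'_{j^*}$ with the marked labels. Two applications of Lemma 4.1 give
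$$f<\kappa(s,t;S(x,y))\le\kappa(s,t;S(x^*,y))\le\kappa(s,t;S(x^*,y^*)).$$
By (b), $s$ hangs from $(a,x^*)$ and $t$ hangs from $(b,y^*)$. So $x^*y^*$ is not an edge, a contradiction. ∎

## 6 Bounding the relevant vertices in an unbreakable set

In this section we prove Theorem 1.2. A *triple* $(s,t,S)$ consists of two distinct terminals and a deletion set of size at most $k$. We first show that, given an unbreakable set, many triples affect each other only inside one region of bounded order.

**Lemma 6.1.** *For every $m$ there is a computable $m'=m'(k,c,m)$ with the following property. Let $Y$ be unbreakable and let $(s_i,t_i,S_i)$, $i\in[m']$, be triples. Then there are a region $K\supseteq\partial K$ of order at most $2\rho$ with $|K\cap Y|\le2\rho$, and a set of $m$ indices, such that*
$$\kappa(s_i,t_i;S_j)=\kappa(s_i,t_i;S_j\cap K)$$
*for all distinct $i,j$ in this set.*

*Proof.* The vertex sets that can be linked into $Y$ by vertex-disjoint paths are the independent sets of a matroid [21]. By Menger's theorem, the rank of $X$ is the least size of a set meeting all paths from $X$ to $Y$. By Lemma 2.3, each set $E_i=\operatorname{near}(s_i)\cup\operatorname{near}(t_i)$ has rank at most $2\rho$.

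Put $N_{2\rho+1}=1$, $N_q=m(2kN_{q+1}+1)$ for $q\le 2\rho$, and $m'=N_0$. Choose the largest $q$ for which some independent set $B$ of size $q$ lies in at least $N_q$ of the sets $E_i$. Then $q\le2\rho$. Keep only these indices. By maximality, each vertex outside the span of $B$ lies in fewer than $N_{q+1}$ of the remaining sets $E_i$.

For $i\ne j$, draw an arc from $j$ to $i$ if $S_j\cap E_i$ is not contained in the span of $B$. Every out-degree is at most $kN_{q+1}$, so the underlying graph is $2kN_{q+1}$-degenerate. It therefore has $m$ pairwise non-adjacent indices.

By Menger's theorem there is a separation $(L,Z,M)$ with $|Z|\le2\rho$ such that $L\cup Z$ contains the span of $B$ and $Z\cup M$ contains $Y$. Take $K=\langle L,Z\rangle$. For distinct chosen indices, $S_j\cap E_i\subseteq S_j\cap K\subseteq S_j$. The equality follows from Observation 2.4. ∎

The next lemma derives from the exchange lemma a statement about arbitrary regions of bounded order.

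**Lemma 6.2.** *Let $K$ be a region of order at most $w$, and let $(s_i,t_i,S_i)$, $i\in[m]$, be triples with $s_i\notin K$ and $S_i\subseteq K$. If $m$ exceeds a computable function of $k,c,w$, then there are $i\ne j$ with*
$$\kappa(s_i,t_i;S_i)\le\kappa(s_i,t_i;S_j).$$

*Proof.* Suppose $K'$ is a region of bounded order and sufficiently many indices satisfy $s_i,t_i\notin K'$. For two of them, $S_i\cap K'$ and $S_j\cap K'$ have the same type in $K'$. Hence
$$\kappa(s_i,t_i;S_i)\le\kappa(s_i,t_i;S_i\cap K')=\kappa(s_i,t_i;S_j\cap K').\tag{2}$$
This proves the lemma if many $t_i$ lie outside $K$, by taking $K'=K$. It also does so if many $t_i$ equal one terminal $t$, by taking $K'=K\setminus\{t\}$.

So we may assume that the $t_i$ are distinct and lie in $K$. Apply Lemma 2.2 to the set $R$ of all $t_i$, with a bounded value of $g$ large enough for the first case below.

*Case 1: $R$ has an unbreakable subset $Y$ of size $g$.* Apply Lemma 6.1 to the triples with $t_i\in Y$, obtaining a region $K_1$. Discard the at most $2\rho$ selected indices with $t_i\in K_1$. Apply (2) with $K'=K\cap K_1$. By Lemma 6.1, its right side equals $\kappa(s_i,t_i;S_j)$.

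*Case 2: $R$ has a hierarchy of width at most $8g$.* Descend from the root, always entering a child with the most vertices of $R$. Record the root and each node at which this number drops. Intersect the recorded nodes with $K$. This gives a chain of width at most $8g+w$ and length at least $\log_2|R|$ in which every layer contains some $t_i$. Keep one such index for each layer.

We next coarsen the chain so that each $S_i$ meets only the layer of $t_i$. Let $r$ be large, and let $m_0$ be the length that Lemma 4.1 requires for it. Take a segment $J$ of $m_0^{k+1}$ layers and split it into $m_0$ equal parts. If some part $J'$ contains no kept $t_i$ with $S_i\cap J\subseteq J'$, repeat with $J'$ in place of $J$.

Each repetition decreases the maximum of $|S_i\cap J|$ over the kept indices with $t_i\in J$. So there are at most $k$ repetitions. At the end, each of the $m_0$ parts of $J$ contains some $t_i$ together with $S_i\cap J$.

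Apply Lemma 4.1 to the subchain whose layers are these parts. We obtain $I\subseteq J$ and $r$ segments, each containing some $t_i$ together with $S_i\cap I$. Choose one such index per segment. For large $r$, two of them agree in

- the label of $S_i\cap I$,
- the direction of $(S_i\cap I,t_i)$, and
- the type of $S_i\setminus I$ in $K\setminus I$.

Name them $i$ and $j$ so that the segment of $j$ lies in the common direction from that of $i$. Neither $s_i$ nor $t_i$ lies in $K\setminus I$, and $s_i\notin I$. Lemmas 2.1(1) and 4.1 therefore give
$$\kappa(s_i,t_i;S_i)=\kappa\big(s_i,t_i;(S_j\setminus I)\cup(S_i\cap I)\big)\le\kappa(s_i,t_i;S_j).\qquad∎$$

*Proof of Theorem 1.2.* Subsets of unbreakable sets are unbreakable. So suppose $Y=\{v_1,v_2,\dots\}$ is a sufficiently large unbreakable set of relevant vertices. For each $i$, choose a solution $S_i$ and a request $(s_i,t_i,f_i)$ violated by $S_i\setminus\{v_i\}$. By Observation 2.4, we may name its ends so that $v_i\in\operatorname{near}(s_i)$.

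Apply Lemma 6.1, obtaining a region $K$ and many indices. Discard those with $v_i\in K$, and those with $v_i\in\operatorname{near}(z)$ for some $z\in\partial K$. By Lemma 2.3, this removes at most $2\rho+2\rho^2$ indices.

Every remaining index has $s_i\notin K$. To see this, take a path from $s_i$ to $v_i$ whose vertices other than $v_i$ lie in a small set $C$. If $s_i\in K$, the path leaves $K$ and so contains a vertex $z\in\partial K\subseteq K$. Then $z\ne v_i$, so $z\in C$ and $v_i\in\operatorname{near}(z)$, which was excluded.

Lemma 6.2, applied to the triples $(s_i,t_i,S_i\cap K)$, now gives $i\ne j$ with
$$f_i<\kappa(s_i,t_i;S_i\setminus\{v_i\})\le\kappa(s_i,t_i;S_i\cap K)\le\kappa(s_i,t_i;S_j\cap K)=\kappa(s_i,t_i;S_j).$$
So $S_j$ is not a solution, a contradiction. ∎

## 7 Conclusions

Theorems 1.1 and 1.4 answer the threshold questions of Jansen and Roy. Pair-specific thresholds are tractable when the largest finite threshold is part of the parameter, and the problem is W[2]-hard otherwise.

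Three questions remain. Our function $\psi$ is enormous; is there an algorithm running in time $2^{\operatorname{poly}(k,c)}n^{O(1)}$? For internally vertex-disjoint paths, threshold $0$ is Multicut and threshold $3$ is W[1]-hard; what happens for arbitrary requests with thresholds $1$ and $2$? Finally, we have not addressed the kernelization question of [14].

## A Additional proofs

### A.1 Proof of Theorem 1.4

(1) We reduce from Hitting Set, which is W[2]-hard [11]. Pad the nonempty input sets with private elements so that all have the same size $q$. Create a non-terminal for each element. For each set, create two terminals adjacent to its elements. Give every pair of terminals the threshold $q-1$.

If $S$ hits all sets, each terminal has at most $q-1$ neighbors in $G-S$, all of them non-terminals. If $S$ misses a set, its two terminals have $q$ common neighbors. So the solutions are exactly the hitting sets of size at most $k$.

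(2) We reduce from Multicolored Independent Set with $k$ classes, which is W[1]-hard [11]. Create a set $H$ of four vertices and a vertex $z$ adjacent to all of $H$. For each class $\{v_1,\dots,v_q\}$, add a dummy $v_0$ and create a sequence of two-element sets
$$L_0,\ \{s_{v_0},x_{v_0}\},\ L_1,\ \{s_{v_1},x_{v_1}\},\ \dots,\ \{s_{v_q},x_{v_q}\},\ L_{q+1}.$$
Join consecutive sets completely, and join $L_0$ and $L_{q+1}$ completely to $H$. The non-terminals are the vertices $x_v$ for non-dummy $v$. Add the request $(s_{v_0},z,3)$ for each class, and $(s_u,s_v,3)$ for each edge $uv$ between classes.

Suppose $x_u$ is deleted for some $u\ne v$ in the class of $v$. Then $s_u$, together with $L_0$ or $L_{q+1}$, separates $s_v$ from $H$ using three vertices. If no such $x_u$ is deleted, there are four paths from $s_v$ to $H$ that share only $s_v$, two in each direction along its sequence.

The requests to $z$ therefore force a deletion in every class, and the budget allows exactly one per class. For such a deletion set, $(s_u,s_v,3)$ is violated exactly when both $x_u$ and $x_v$ are deleted. So the solutions correspond to the multicolored independent sets. ∎

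### A.2 Proof of Lemma 2.1

If two colorings agree on $\partial A$, then using one on $A$ and the other elsewhere gives a coloring. Indeed, an edge with exactly one end in $A$ has an end on which they agree. For (1), take an optimal coloring for one of the two sets, and replace it on $A$ by a coloring attaining the corresponding table entry for the other.

For (2), each table entry is a minimum vertex cut computation between the prescribed red and blue vertices. The same computation decides whether an assignment extends to a coloring. Let $\tau_1,\tau_2$ be the two given types. Up to truncation, the entry for the union at an assignment $\beta$ is
$$\min_\chi\big(\tau_1(\chi|_{\partial A_1})+\tau_2(\chi|_{\partial A_2})\big),$$
where $\chi$ ranges over the colorings extending $\beta$.

This is clearly a lower bound. To attain it, replace $\chi$ first on $A_1$ and then on $A_2$. Only vertices in some $A_i\setminus\partial A_i$ change color. They lie in $A_i$ together with all their edges, and hence outside $\partial A_1\cup\partial A_2\supseteq\partial(A_1\cup A_2)$. The minimum can be computed by enumerating the extendable assignments to $\partial A_1\cup\partial A_2$. ∎

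### A.3 Proof of Lemma 2.2

We adapt the standard treewidth approximation (see [11]) and then balance the tree, as in [3].

Start with $V\cup E$. A region with at most one vertex of $R$ becomes a leaf. Every other region $A$ will have order at most $g$, and we apply the first applicable step below. Splitting $A$ along a separation $(L,Z,M)$ produces $A\cap\langle L,Z\rangle$ and $A\setminus\langle L,Z\rangle$. Their boundaries lie in $Z\cup(\partial A\cap L)$ and $Z\cup(\partial A\cap M)$, respectively.

1. If $|\partial A|<g$, split off $\{v\}$ for some $v\in R\cap A$.
2. If a separation with $|Z|\le h$ has more than $h$ vertices of $\partial A$ on each side, split along it. Both children have order less than $g$. Such a separation can be found by minimum cut computations between subsets of $\partial A$.
3. If there are $g$ vertex-disjoint paths from $\partial A$ to $R$, output their ends in $R$. These form an unbreakable set. Otherwise some separation with $|Z|\le h$ would have more than $h$ whole paths on each side, and step 2 would apply.
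4. Otherwise, Menger's theorem gives a separation with $|Z|<g$, $R\subseteq L\cup Z$, and $\partial A\subseteq Z\cup M$. Split along it. One child has order less than $g$, and the other is a leaf of order less than $2g$.

Step 1 occurs at most $|R|$ times. Steps 2 and 4 occur only at children created by step 1. So the tree has $O(n)$ nodes, each of order at most $2g$.

To balance it, split it recursively into connected pieces. Associate with a piece the union of the original leaf regions in it. If at most three tree edges leave a piece, split it at an edge so that each part has at most three quarters of its nodes. If four edges leave it, split it so that two of them are on each side. Both are possible because the maximum degree is three.

The recursion has depth $O(\log n)$. At most four edges leave any piece, so its region has order at most $8g$. Finally, make the tree complete by repeatedly splitting shallow leaves $A$ into $A$ and $\emptyset$. ∎

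### A.4 Proof of Lemma 2.3

We use important separators [18] in the following form [11, Proposition 8.50 and Theorem 8.51]. Given a vertex $v$, a vertex set $Y'$, and an integer $p$, one can compute in time $4^pn^{O(1)}$ a family of at most $4^p$ sets of size at most $p$, each meeting all paths from $v$ to $Y'$. For every set $X$ of size at most $p$ meeting all these paths, the family has a member $X^*$ such that every vertex reachable from $v$ after deleting $X$ is also reachable after deleting $X^*$.

Attach a new pendant vertex $y'$ to each $y\in Y$. Apply the statement to the set $Y'$ of these vertices, with $p=3h$. For a small set $C\ni v$, its neighborhood in the new graph has size at most $3h$ and separates $v$ from $Y'$. So for some member $X^*$, all of $C$ is reachable from $v$ after deleting $X^*$. Each vertex of $N(C)$ is then reachable or lies in $X^*$. Hence $X^*$ meets all paths from $C\cup N(C)$ to $Y'$.

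Output the union of the family, with each $y'$ replaced by $y$. It has at most $3h\cdot4^{3h}=\rho$ vertices. ∎

### A.5 Proof of Lemma 2.6

This is a counting version of the dynamic program in [5]. Let $V_1,\dots,V_\ell$ be the independent sets. For a partition $\mathcal P$ in the sequence, a nonempty set $J\subseteq[\ell]$, and a map $\varphi\colon J\to\mathcal P$, let $N(\varphi)$ count the cliques $(v_a)_{a\in J}$ with $v_a\in V_a\cap\varphi(a)$.

We store $N(\varphi)$ when the image of $\varphi$ is connected under the relation of being mixed. The number of such maps is a bounded multiple of $|\mathcal P|$. For any other map, consider the components of its image. If two parts in different components have no edge between them, then $N(\varphi)=0$. Otherwise all such parts are completely joined, and $N(\varphi)$ is the product of the stored values for the components.

For the partition into singletons, the stored values are immediate. After a merge, each required value is a sum of at most $2^\ell$ values for the preceding partition, obtained by distributing the indices of the merged part between its two constituents. The last partition gives the number of $\ell$-cliques. Replacing sums by minima and products by sums gives a clique of minimum weight. ∎
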